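# Unbounded Pontryagin numbers in nonnegative curvature: fixed homotopy types, 3-connected manifolds and string manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Manifolds are smooth, closed, connected and oriented. "Nonnegatively curved" means admitting a metric of nonnegative sectional curvature. Throughout, $\lambda$ is a rational linear combination of Pontryagin numbers in dimension $4k$, and $\varphi$ is the universal elliptic genus.

### Previous results

Dessai and Tuschmann [DT] found infinitely many cobordism types of nonnegatively curved manifolds in each dimension $4k\ge 8$. Kotschick [K] showed that $\lambda$ is bounded on nonnegatively curved manifolds only if it is a multiple of the signature.

Herrmann and Weisskopf [HW] found infinitely many cobordism types of spin examples for $4k\geq12$. For $4k\le20$ they proved that every $\lambda$ which does not factor through $\varphi$ is unbounded on nonnegatively curved spin manifolds. Hsiao and Kotschick [HK] extended this to all dimensions, and theirs is the strongest previous result I know.

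These examples are built from complex projective bundles. They have $\pi_2\ne0$, and the theorems give no control of the homotopy type.

### New results

The first two theorems strengthen the theorem of Hsiao and Kotschick in independent directions.

**Theorem A (one homotopy type).** *Suppose $\lambda$ does not factor through $\varphi$. Then there are a simply connected spin manifold $B$ and nonnegatively curved biquotients $M_1,M_2,\dots$, all homotopy equivalent to $B\times\mathbb HP^2$, with $|\lambda(M_i)|\to\infty$.*

**Theorem B (3-connected manifolds).** *Suppose $\lambda$ does not factor through $\varphi$. Then $\lambda$ is unbounded on 3-connected nonnegatively curved manifolds.*

The connectivity in Theorem B is optimal. The number $p_1^k$ vanishes on 4-connected manifolds, but not on $\mathbb HP^3\times(\mathbb CP^2)^{k-3}$, which has $\varphi=0$.

The third theorem concerns string manifolds, that is, spin manifolds with $p_1/2=0$.

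**Theorem C (string manifolds).** *Suppose that the restriction of $\lambda$ to string bordism is not a linear combination of coefficients of the elliptic genus and the Witten genus. Then $\lambda$ is unbounded on simply connected nonnegatively curved string manifolds.*

The fourth theorem is a converse to Theorem A, and gives a complete answer for biquotients.

**Theorem D.** *In each dimension, $\varphi$ takes only finitely many values on simply connected spin biquotients. Consequently the following are equivalent:*

1. *$\lambda$ is bounded on simply connected spin biquotients;*
2. *$\lambda$ is bounded on such biquotients within each homotopy type;*
3. *$\lambda$ factors through $\varphi$.*

We also sharpen [HW, Theorem 1.1].

**Corollary E.** *There are infinitely many rational cobordism classes of nonnegatively curved manifolds*

1. *homotopy equivalent to $S^4\times\mathbb HP^{k-1}$, for every $k\ge3$;*
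2. *that are simply connected, string and $4k$-dimensional, for every $k\ge7$.*

I do not decide whether $\varphi$ is bounded on all nonnegatively curved spin manifolds. If it is, the hypothesis of Theorem B is necessary. If Stolz's conjecture on the Witten genus also holds, so is the hypothesis of Theorem C.

### Sources of ideas

The use of the Grove–Ziller bundles in this problem comes from [DT, K]. Fibre homotopy trivial sphere bundles with varying Pontryagin classes appear in [KPT], but their total spaces bound. The link between $\mathbb HP^2$-bundles and $\ker\varphi$ is due to Kreck and Stolz [KS]. The elliptic and Witten genera appear together in McTague's work on Cayley plane bundles [M].

## 2. Preliminaries

### Bordism and genera

For a real vector bundle with total Pontryagin class $\prod(1+x_i^2)$, put
$$s_j=\sum_i x_i^{2j},\qquad \mathcal U=\exp\sum_{j\ge1}a_js_j .$$
By Thom's theorem, $[M]\mapsto\int_M\mathcal U(TM)$ identifies $\Omega^{SO}_*\otimes\mathbb Q$ with $R=\mathbb Q[a_1,a_2,\dots]$. A subscript $j$ on a graded space denotes its part in dimension $4j$, so $a_j\in R_j$. Rational string bordism is the subring $S=\mathbb Q[a_2,a_3,\dots]$.

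We extend $\lambda$ by zero to all other degrees. Linear maps are applied to power series coefficientwise.

A genus $\psi$ corresponds to the odd series $x\exp(-\sum\psi(a_j)x^{2j})$. We use three genera (see [HBJ]):

- the genus $\hat A$, with series $2\sinh(x/2)$;
- the elliptic genus $\varphi:R\to\mathbb Q[\delta,\varepsilon]$, whose series solves $(y')^2=1-2\delta y^2+\varepsilon y^4$;
- the Witten genus $W:S\to\mathbb Q[g_2,g_3]$, whose series is the Weierstrass function $\sigma$.

The last two are graded surjections. Put $I=\ker\varphi\subset R$ and $K=\ker W\subset S$. Then $\lambda$ factors through $\varphi$ exactly when $\lambda(I)=0$. The hypothesis of Theorem C says that $\lambda(I\cap K)\neq0$.

Comparing Hilbert series gives the following criterion.

**(G)** *Elements $y_j\in I_j$ $(j\ge3)$ generate $I$ if each $y_j$ contains the monomial $a_j$ with nonzero coefficient. The same holds for $K$ and elements $y_j\in K_j$ $(j\ge4)$.*

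### Bundles

Let a compact connected Lie group act on $F$. Let $\Psi_F(t)\in R[[t]]$ be the equivariant integral of $\mathcal U(TF)$, where $t$ denotes coordinates on the Lie algebra of a maximal torus. An associated $F$-bundle $M\to B$ has class
$$[M]=\int_B\mathcal U(TB)\,\Psi_F(t),\tag{1}$$
where $t$ now stands for the characteristic roots of the bundle. The rigidity theorem of Taubes and Bott–Taubes [BT] states that
$$\varphi(\Psi_F(t))=\varphi(F)\quad\text{if $F$ is spin.}\tag{2}$$

Set $u_i=t_i^2$ and
$$f(x)=x\exp\Big(-\sum_{j\ge2}a_jx^{2j}\Big),\qquad b_j(x,y)=(x+y)^{2j}+(x-y)^{2j},$$
$$D_{il}=f(t_i+t_l)f(t_i-t_l)=(u_i-u_l)\exp\Big(-\sum_{j\ge2}a_jb_j(t_i,t_l)\Big).$$
The tangent weights of $\mathbb HP^n$ at its $i$-th fixed point are $t_i\pm t_l$, $l\ne i$. Localization gives
$$\Psi_{\mathbb HP^n}(t_1,\dots,t_{n+1})=\sum_i\prod_{l\ne i}\frac{e^{2a_1(u_i+u_l)}}{D_{il}}.\tag{3}$$

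**Lemma 1.** *The coefficient of the monomial $a_j$ is*

- *(a) $-4^{j-2}j(2j+1)\,t^{2j-4}$ in $\Psi_{\mathbb HP^2}(t,t,t)$, for $j\ge2$;*
- *(b) $\big(4-2\binom{2j}2-2\binom{2j}4\big)t^{2j-6}$ in $\Psi_{\mathbb HP^3}(t,0,0,0)$, for $j\ge3$;*
- *(c) $j(4j^2-4^j)\,t^2$ in $\Psi_{\mathbb HP^{j-1}}(t,\dots,t)$, for $j\ge3$.*

*All of these are nonzero.*

*Proof.* By (3), the coefficient is the divided difference at $u_1,\dots,u_{n+1}$ of
$$\sum_l b_j(x,t_l)-4^ju^j,$$
regarded as a polynomial in $u=x^2$.

(a) Apply $\frac12\partial_u^2$ at $x=t$. The terms $(x+t)^{2j}$, $(x-t)^{2j}$ and $u^j$ give respectively $4^{j-2}j(2j-3)$, $0$ and $\binom j2$, each times $t^{2j-4}$.

(b) The divided difference sends $u^m$ to $t^{2m-6}$ for $m\geq3$ and kills lower powers. The result is $\big(2\sum_{m\ge3}\binom{2j}{2m}+6-4^j\big)t^{2j-6}$, as claimed.

(c) The polynomial is $(2j-4^j)u^j+2j^2(2j-1)t^2u^{j-1}+\cdots$. Take its $(j-1)$-st Taylor coefficient at $u=t^2$. ∎

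Define $z_j\in R_j$ by
$$\Psi_{\mathbb HP^2}(t,t,t)=\sum_{j\ge2}z_jt^{2j-4},$$
and choose $z_1\in R_1$ with $\hat A(z_1)=1$. Then $z_2=[\mathbb HP^2]$. By Lemma 1(a), (2) and (G),
$$R=\mathbb Q[z_1,z_2,\dots],\qquad I=(z_3,z_4,\dots).\tag{4}$$
Since $\varphi(\mathbb HP^3)=0$, Lemma 1(b) shows in the same way that
$$\text{the coefficients of $\Psi_{\mathbb HP^3}$ generate the ideal $I$.}\tag{5}$$

### Complex towers

A *complex tower* is obtained from a product of complex projective spaces, possibly a point, by repeatedly forming bundles $\pi:B=P(L\oplus\mathbb C)\to B'$ with $L$ a complex line bundle.

Let $\kappa=c_1(L)$, and let $e$ be the vertical Euler class. The vertical tangent bundle is stably isomorphic to $L$ as a real bundle. Hence, for any polynomial $g$,
$$e^2=\kappa^2,\quad s_j(B)=s_j(B')+\kappa^{2j},\quad w_2(B)=w_2(B')+\kappa,\quad \pi_*g(e)=\frac{g(\kappa)-g(-\kappa)}{\kappa}.\tag{6}$$

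Inductively, a complex tower is a quotient $\Sigma/T$ of a product $\Sigma$ of odd spheres of dimension at least 3 by a free linear torus action. Indeed, as $\Sigma$ is 2-connected, every line bundle on $\Sigma/T$ comes from a character of $T$. The next stage is therefore $(\Sigma\times S^3)/(T\times S^1)$.

For the same reason, if $G$ is compact, a $G/H$-bundle over a complex tower with structure group a torus of $G$ has the form $(\Sigma\times G/H)/T$. It is a biquotient, and it is nonnegatively curved by O'Neill's formula.

### Bundles over $S^4$

Let $P_c\to S^4$ be the principal $Sp(1)$-bundle with $\int_{S^4}t^2=c$. Grove and Ziller [GZ] proved that every $P_c$ has an invariant metric of nonnegative curvature. If $Sp(1)$ acts isometrically on a nonnegatively curved manifold $F$, then
$$E_c(F)=P_c\times_{Sp(1)}F$$
is nonnegatively curved. By (1),
$$[E_c(F)]=c\cdot\big(\text{coefficient of $t^2$ in }\Psi_F\big).\tag{7}$$

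## 3. A fixed homotopy type

**Lemma 2.** *Let $Y$ be $S^4$ or $\mathbb CP^N$. Let $\psi_c:Y\to Y$ be a based map multiplying the generator of the cohomology ring by $c$. Let $L\to Y$ be a quaternionic line bundle, and put $E_c=\psi_c^*\,\mathbb HP(L^{\oplus(n+1)})$. Then there is $d\ge1$ such that $E_c$ is fibre homotopy trivial whenever $d$ divides $c$.*

*Proof.* Let $F=\mathbb HP^n$ be the fibre over the base point. By the projective bundle formula,
$$H^*(E_1;\mathbb Z)=H^*(Y;\mathbb Z)[v]/(v^{n+1}),$$
where $v=c_2(L)-c_2(\text{tautological line})$.

Let $X$ be the homotopy fibre of the $(n+1)$-st power map $K(\mathbb Z,4)\to K(\mathbb Z,4n+4)$. The class $v$ lifts to a map $g:E_1\to X$. Its restriction $j:F\to X$ is a rational equivalence of 3-connected spaces of finite type. So the homotopy fibre of $j$ is simply connected and has finite homotopy groups $A_i$.

We try to lift $g$ through $j$, extending the identity of $F$. The obstructions lie in $H^{i+1}(E_1,F;A_i)$.

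For every $c$, the group $H^*(E_c,F;\mathbb Z)=\tilde H^*(Y)\cdot H^*(E_c)$ is free. Moreover $\psi_m^*$ is divisible by $m$ on $\tilde H^*(Y)$. Thus for $m=|A_i|$ the bundle map $E_{cm}\to E_c$ induces zero on $H^*(E_c,F;A_i)$. By naturality, each successive obstruction is killed by such a pullback.

The dimension of $E_c$ does not depend on $c$. After finitely many steps we therefore obtain a map $E_d\to F$ extending the identity of $F$. Together with the projection, it is a fibre homotopy equivalence $E_d\to Y\times F$ by Dold's theorem. Triviality persists under further pullback. ∎

**Proof of Corollary E(1).** Let $Sp(1)$ act diagonally on $\mathbb HP^{k-1}$. By (7) and Lemma 1(c), the classes $[E_c(\mathbb HP^{k-1})]$ are pairwise distinct. Now apply Lemma 2. ∎

**Proof of Theorem A.** By (4), there are $m\ge1$ and a product $N$ of complex projective spaces of even complex dimension such that $\lambda(z_{m+2}[N])\ne0$. In particular $\dim N=4(k-m-2)$.

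Choose a line bundle $L\to N$ with $\kappa=c_1(L)\equiv w_2(N)\pmod 2$. For odd $b$, the complex tower
$$B=(S^2)^{2m-1}\times P(L^{\otimes b}\oplus\mathbb C)$$
is spin and has dimension $4k-8$. Let $y$ be the product of $e$ with the orientation classes of the $2m-1$ spheres. By (6),
$$\int_B\mathcal U(TB)\,y=2\int_N\mathcal U(TN)\exp\sum_j a_j(b\kappa)^{2j}.$$
This is a polynomial in $b$ with constant term $2[N]$. So we can fix an odd $b$ for which $\lambda\big(z_{m+2}\int_B\mathcal U(TB)y\big)\ne0$.

By polarization, $y$ is a rational combination of $2m$-th powers of classes in $H^2(B;\mathbb Z)$. Hence some $x\in H^2(B;\mathbb Z)$ satisfies
$$\lambda\Big(z_{m+2}\int_B\mathcal U(TB)\,x^{2m}\Big)\ne0 .$$

Let the circle act diagonally on $\mathbb HP^2$, and let $M(c)\to B$ be the $\mathbb HP^2$-bundle associated with the circle bundle of Euler class $cx$. It is a nonnegatively curved biquotient. By (1),
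$$\lambda(M(c))=\sum_{i\ge0}c^{2i}\,\lambda\Big(z_{i+2}\int_B\mathcal U(TB)\,x^{2i}\Big),$$
which is a nonconstant polynomial in $c$.

The class $x$ is induced by a map to a finite-dimensional complex projective space. By Lemma 2, there is $d\geq 1$ such that $M_i=M(di)$ is homotopy equivalent to $B\times\mathbb HP^2$ for all $i$. ∎

## 4. Three-connected examples

Let $V\subset R$ be the span of the classes $[E_1(F)]$, where $F$ runs over 3-connected nonnegatively curved manifolds with an isometric $Sp(1)$-action. The manifolds $E_c(F)$ are 3-connected. By (7), Theorem B follows once we prove
$$V=I.$$

By (2) and (7), $V\subset I$. Multiplying $F$ by a manifold with trivial action shows that $z_2V\subset V$ and $V\cdot V\subset V$. The difficulty is multiplication by $z_1$, since nonnegatively curved spin 4-manifolds are rationally null-bordant. We get around it with twisted $\hat A$-numbers.

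Define *quaternionic towers* $(B,L)$ of height $n$ as follows. Here $L$ is a quaternionic line bundle and $\dim B=4n$.

- In height 1, take $S^4$ with the line bundle associated with $P_1$.
- Given a tower $(B',L')$ and a homomorphism $\rho:Sp(1)\to Sp(2)$, take $B=\mathbb HP(\rho(L'))$ with its tautological line bundle.

The principal bundle of $L$ is $P_1\times_{Sp(1)}S^7\times_{Sp(1)}\cdots\times_{Sp(1)}S^7$. Consequently $B$, and every $\mathbb HP^2$-bundle associated with $L$ through a homomorphism $Sp(1)\to Sp(3)$, has the form $E_1(F)$ with $F$ as above. The classes of all these manifolds lie in $V$.

Put $w=w(t)=2\cosh t-2=t^2+\cdots$. Then $w(3t)=9w+6w^2+w^3$. On a tower, we evaluate $w$ on the root $t$ of $L$.

**Lemma 3.** *Suppose $g=\sum_i g_iw^i\in\mathbb Q[[w]]$ satisfies $\int_B\hat A(TB)\,g(w)=0$ for all quaternionic towers of height $n$. If $n=1$, then $g_1=0$. If $n\ge2$, then $g_2=\dots=g_n=0$.*

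*Proof.* For $n=1$ the integral equals $g_1$. Let $n\ge2$, and note that
$$2\sinh\tfrac{x+y}2\cdot2\sinh\tfrac{x-y}2=w(x)-w(y).$$
Suppose the last stage has weights $(t_1,t_2)$. By localization, the fibre integral of $g(w)$ times the vertical $\hat A$-class is
$$\frac{g(w(t_1))-g(w(t_2))}{w(t_1)-w(t_2)}.$$
This series satisfies the hypothesis in height $n-1$.

The weights $(t,0)$ give $(g-g_0)/w$. By induction, $g_2=0$ if $n=2$, and $g_3=\dots=g_n=0$ if $n\geq3$.

Let $n\ge3$. Since $w^{n+1}=0$ on $B$, we may now replace $g$ by $g_0+g_1w+g_2w^2$. The irreducible representation, with weights $(3t,t)$, then gives
$$g_1+g_2(10w+6w^2+w^3).$$
As $n-1\ge2$, induction yields $6g_2=0$. ∎

**Proof of Theorem B.** We prove $V_k=I_k$ by induction on $k$. Both vanish for $k\le2$. Let $k\ge3$, put $n=k-2$, and let $\mu$ be a functional on $R_k$ vanishing on $V_k$. We must show that $\mu(I_k)=0$.

Let $\mathfrak m=(z_2,z_3,\dots)$. We have $\mathfrak mI=z_2I+I^2$, so by induction $\mu$ vanishes on $\mathfrak mI$. By (4), it remains to prove
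$$\mu(z_1^{n-m}z_{m+2})=0\qquad(1\le m\le n).\tag{8}$$

The genus $\hat A$ factors through $\varphi$ and vanishes on $\mathbb HP^2$, so it vanishes on $\mathfrak m$. Every $r\in R_j$ is therefore congruent to $\hat A(r)z_1^j$ modulo $\mathfrak m$.

Write $\Psi_{\mathbb HP^2}=z_2+\sum_{m\ge1}\Psi_m$, with $\Psi_m$ homogeneous of degree $2m$ in $t_1,t_2,t_3$. The coefficients of $\Psi_m$ lie in $I_{m+2}$. Put
$$G(t_1,t_2,t_3)=\sum_{m=1}^n\mu(z_1^{n-m}\Psi_m).$$

Let $M$ be an $\mathbb HP^2$-bundle associated with a quaternionic tower $(B,L)$ of height $n$. Both $[M]$ and $z_2[B]$ lie in $V$. Reducing (1) modulo $\mathfrak mI$ gives
$$0=\mu(M)=\int_B\hat A(TB)\,G(t_1,t_2,t_3).$$
So Lemma 3 applies to $G(t,0,0)$, $G(t,t,t)$ and $G(3t,t,0)$, regarded as series in $w$. If $n=1$, it gives $G(t,t,t)=0$, which is (8).

Let $n\ge2$. With $w_i=w(t_i)$, expand the symmetric series $G$ as
$$G=\alpha\sum_i w_i+\beta\sum_i w_i^2+\beta'\sum_{i<l}w_iw_l+\text{terms of higher order}.$$
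The coefficients of $w^2$ in the three specializations are
$$\beta,\qquad 3\beta+3\beta',\qquad 6\alpha+82\beta+9\beta'.$$
They all vanish, so $\alpha=0$. Together with Lemma 3, this shows that $G(t,t,t)=O(w^{n+1})=O(t^{2n+2})$. But $G(t,t,t)$ is a polynomial of degree at most $2n$, so it is zero. This is (8). ∎

## 5. String examples

### The algebra

Our fibre is the quaternionic Grassmannian $\Gamma=Sp(4)/(Sp(2)\times Sp(2))$, of dimension 16. Its cohomology ring is that of $Gr_2(\mathbb C^4)$ with degrees doubled. Its signature is therefore $\pm2$, and $\gamma:=\varphi(\Gamma)\ne0$.

The torus fixed points correspond to the two-element subsets $A\subset\{1,2,3,4\}$. The weights at $A$ are $t_i\pm t_l$ with $i\in A$, $l\notin A$. So the equivariant class $p_1(\Gamma)$ equals $4q$, where $q=u_1+u_2+u_3+u_4$. Localization gives $\Psi_\Gamma=e^{4a_1q}\Phi$, where
$$\Phi=\sum_A\ \prod_{i\in A,\,l\notin A}\frac1{D_{il}}=\frac{2\,(D_{12}D_{34}-D_{13}D_{24}+D_{14}D_{23})}{\prod_{i<l}D_{il}}\in S[[t]].\tag{9}$$

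Define $h\in S[[y]]$ by $h(t^2)=\Phi(t,0,0,0)$. Let $J\subset S$ be the ideal generated by the coefficients of $\Phi-h(q)$.

**Proposition 4.** *We have $J=I\cap K$ and $\varphi(K)=\gamma\,\mathbb Q[\delta,\varepsilon]$.*

*Proof.* **Step 1: the coefficients of $\Phi$ generate $K$.** The identity
$$\sigma(x+y)\sigma(x-y)=\sigma(x)^2\sigma(y)^2(\wp(y)-\wp(x))$$
shows that $W$ kills the Pfaffian $D_{12}D_{34}-D_{13}D_{24}+D_{14}D_{23}$. Hence the coefficients of $\Phi$ lie in $K$.

The Pfaffian vanishes when all the $a_j$ are zero. For $j\ge4$, the monomial $a_ju_1^{j-1}u_2^2u_3$ arises in it only from the term
$$-a_jb_j(t_1,t_2)(u_1-u_2)(u_3-u_4).$$
Its coefficient is $2\binom{2j}2-2\binom{2j}4\ne0$. So some coefficient of $\Phi$ contains the monomial $a_j$, and (G) applies.

In particular $J\subset K$, and the coefficients of $h$ generate $K/J$ over $S$. We thus get a surjective $S$-linear map
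$$\Theta:R=S[a_1]\to K/J,\qquad\Theta(a_1^m)=(-\tfrac14)^mh^{(m)}(0).$$
Equivalently, $\Theta(e^{-4a_1y})=h(y)$.

**Step 2: $\Theta(I)=0$.** Introduce a fifth variable $t_5$. Let $\mathrm{Pf}_i$ be the Pfaffian of the antisymmetric $5\times5$ matrix $(D_{lm})$ with the index $i$ omitted. Expanding a Pfaffian with a repeated index gives
$$\sum_{i=1}^4(-1)^iD_{i5}\,\mathrm{Pf}_i=0.$$
Divide by $\prod_{l<m\le5}D_{lm}$ and use (9). The result is
$$\sum_{i=1}^4\frac{\Phi(t_1,\dots,\widehat{t_i},\dots,t_5)}{\prod_{l\le4,\ l\ne i}D_{il}}=0.\tag{10}$$
On the other hand, (3) gives
$$e^{-4a_1u_5}\,e^{-6a_1q}\,\Psi_{\mathbb HP^3}(t_1,\dots,t_4)=\sum_{i=1}^4\frac{e^{-4a_1(q+u_5-u_i)}}{\prod_{l\le4,\ l\ne i}D_{il}}.\tag{11}$$

Clear denominators in both identities by multiplying by $\prod_{i<l\le4}(u_i-u_l)$. This polynomial is not a zero divisor in $(S/J)[[t]]$. The map $\Theta$ sends the $i$-th numerator in (11) to $h(q+u_5-u_i)$, which is congruent modulo $J$ to the $i$-th numerator in (10). Hence $\Theta$ kills the left side of (11).

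Expanding in $u_5$, we see that $\Theta$ kills the product of any power of $a_1$ with any coefficient of $e^{-6a_1q}\Psi_{\mathbb HP^3}$. By $S$-linearity, it kills the ideal of $R$ generated by these coefficients. Since $e^{-6a_1q}$ is a unit, that ideal is $I$ by (5).

**Step 3.** By (2), $\varphi(\Phi)=\gamma e^{-4\varphi(a_1)q}$. Hence $\varphi(J)=0$, and
$$\varphi(\Theta(r))=\gamma\,\varphi(r)\quad\text{for all } r\in R.$$
This proves $J\subset I\cap K$ and the formula for $\varphi(K)$.

Conversely, let $y\in I\cap K$ and write $y+J=\Theta(r)$. Then $\gamma\varphi(r)=0$, so $r\in I$. By Step 2, $y\in J$. ∎

### The bases

To make the total space string, we need bases whose first Pontryagin class cancels that of the fibre.

**Lemma 5.** *Let $\Lambda$ be a lattice of rank at least 2 with a positive definite rational quadratic form $Q$. Let $P(t,s)$ be a rational polynomial in $t\in\Lambda\otimes\mathbb Q$ and $s=(s_2,s_3,\dots)$. Assume it is homogeneous of degree $d$, where $\deg t=1$ and $\deg s_j=2j$, and that it is not a polynomial in $Q(t)$ and $s$.*

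*Then $\int_BP(t,s(B))$ is unbounded on pairs consisting of a spin complex tower $B^{2d}$ and a class $t\in H^2(B;\Lambda)$ with $p_1(B)+Q(t)=0$.*

*Proof.* We use induction on $d$, for all $(\Lambda,Q)$ simultaneously. The hypothesis forces $d\ge1$. If $d=1$, then $P$ is a nonzero linear form in $t$. Take $B=S^2$, where the constraint is empty.

Let $d\ge2$. If $P$ were invariant under all rational $Q$-reflections, it would be invariant under the real orthogonal group. It would then be a polynomial in $Q$ and $s$. So there is a nonzero $v\in\Lambda$ such that, writing $t=t_0+xv$ with $t_0\perp v$,
$$A(t,s)=\frac{P(t_0+xv,s)-P(t_0-xv,s)}{x}$$
is nonzero. It is a homogeneous polynomial of degree $d-1>0$. Put
$$Q'=Q+x^2,\qquad P'(t,s)=A\big(t,(s_j+x^{2j})_j\big).$$

*Claim: after replacing $v$ by a multiple, $P'$ is not a polynomial in $Q'$ and $s$.*

Replacing $v$ by $Nv$ replaces $x$ by $x/N$ and $A$ by $NA$. If the claim fails, then for every $\eta=1/N$ there is a polynomial $\rho_\eta$ with
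$$A\big(t,(s_j+\eta^{2j}x^{2j})_j\big)=\rho_\eta(Q(t)+\eta^2x^2,s).$$
Restriction to the nonzero subspace $v^\perp$ shows that $\rho=\rho_\eta$ does not depend on $\eta$. The identity is then polynomial in $\eta$, so it holds for all $\eta$. Setting $\eta=0$ gives $A=\rho(Q,s)$. Therefore
$$\rho\big(Q,(s_j+y^j)_j\big)=\rho(Q+y,s)$$
identically in $Q$, $y$ and $s$.

Only indices $j\ge2$ occur, so differentiating at $y=0$ gives $\partial\rho/\partial Q=0$. Thus $\rho$ is a polynomial in finitely many variables $s_2,\dots,s_l$ and is invariant under translation by every vector $(y^2,\dots,y^l)$. These vectors span $\mathbb Q^{l-1}$, so $\rho$ is constant. This contradicts $\deg A>0$ and proves the claim.

Apply the induction hypothesis to $P'$ and $Q'$ on the lattice $\Lambda'=(\Lambda\cap v^\perp)\oplus2\mathbb Zv$. Let $(B',t')$ be one of the resulting pairs. Write $t'=t_0+\kappa v$, with $t_0\in H^2(B';\Lambda\cap v^\perp)$ and $\kappa\in2H^2(B';\mathbb Z)$.

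Form $B=P(L\oplus\mathbb C)\to B'$ with $c_1(L)=\kappa$, and put $t=t_0+ev$. By (6), $B$ is spin, and
$$p_1(B)+Q(t)=p_1(B')+Q'(t')=0,\qquad\int_BP(t,s(B))=\int_{B'}P'(t',s(B')).$$
The last integral is unbounded. ∎

**Proof of Theorem C.** Suppose that $\lambda$ is bounded on simply connected nonnegatively curved string $4k$-manifolds. We show that $\lambda(I\cap K)=0$. We may assume $k\geq4$, since $K_k=0$ otherwise.

Let $B^{4k-16}$ be a spin complex tower, and let $t\in H^2(B;\mathbb Z^4)$ satisfy $p_1(B)+4q(t)=0$. The associated $\Gamma$-bundle $M$ is simply connected and nonnegatively curved.

Its vertical tangent bundle has the simply connected structure group $Sp(2)\times Sp(2)$, so $M$ is spin. Its cohomology is torsion free and $p_1(M)=p_1(B)+4q(t)=0$, so $M$ is string. By (1),
$$\lambda(M)=\int_BP(t,s(B)),\qquad P(t,s)=\lambda\Big(\Phi(t)\exp\sum_{j\ge2}a_js_j\Big).$$

By Lemma 5 with $Q=4q$, the polynomial $P$ depends only on $q$ and $s$. Evaluating at $(t,0,0,0)$ identifies it, and we obtain
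$$\lambda\Big(\big(\Phi-h(q)\big)\exp\sum_{j\ge2}a_js_j\Big)=0.$$
Up to nonzero scalars, the coefficients of the exponential are all the monomials of $S$. Hence $\lambda(J)=0$, and Proposition 4 finishes the proof. ∎

**Proof of Corollary E(2).** The dimension of $K_k$ is the number of partitions of $k$ into parts at least 2 with some part at least 4. For $k\ge7$, those with one or two parts already number $\lfloor k/2\rfloor$. By Proposition 4, $\dim\varphi(K_k)=\lfloor k/2\rfloor-1$. So $(I\cap K)_k\ne0$, and Theorem C applies to some $\lambda$. ∎

## 6. The elliptic genus of biquotients

**Proposition 6.** *Let a torus $Z$ act on a manifold $X$. Then $\varphi(X/T)$ takes only finitely many values as $T$ runs over the subtori of $Z$ that act freely with spin quotient.*

*Proof.* We may assume $T\ne Z$. The torus $Z/T$ acts on $M=X/T$.

**Fixed point data.** A point of $X$ lies over a fixed point exactly when its isotropy group $A$ satisfies $Z=A\times T$. In that case $A\cong Z/T$ is a torus. Each fixed component of $M$ is therefore of the form $C=Y/T=Y/Z$, where $Y$ is a component of $X^A$. Since $X$ is compact, only finitely many pairs $(A,Y)$ occur as $T$ varies.

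For each such pair, fix a complement $T_0$ of $A$ in $Z$. Split the normal bundle of $Y$ into complex weight bundles $\nu_\omega$, indexed by nonzero characters $\omega$ of $A$. Let $y_{\omega,i}$ be the Chern roots of $\nu_\omega/T_0\to C$. These data do not depend on $T$.

Let $p_T,p_{T_0}:Z\to A$ be the two projections. The bundle $\nu_\omega/T$ is the tensor product of $\nu_\omega/T_0$ with the line bundle defined by the character $\omega\circ(p_{T_0}-p_T)$ of $Z/A$. This character is linear in $\omega$. So the Chern roots of $\nu_\omega/T$ are $y_{\omega,i}+\omega(\xi)$, for a single class $\xi\in H^2(C;\operatorname{Lie}A)$ depending on $T$.

**Localization.** Specialize $(\delta,\varepsilon)$ to complex numbers with $\varepsilon(\delta^2-\varepsilon)\ne0$. The series of $\varphi$ becomes an elliptic function $f_\varphi$. Rescale so that it has period 1. Let $\mathcal U_\varphi$ be the corresponding specialization of $\mathcal U$. By localization, (2) and analytic continuation,
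$$\varphi(M)=\sum_C\pm\int_C\mathcal U_\varphi(TC)\prod_{\omega,i}\frac1{f_\varphi\big(y_{\omega,i}+\omega(z+\xi)\big)}\tag{12}$$
as meromorphic functions of $z\in\operatorname{Lie}(Z/T)\otimes\mathbb C$. Here characters are normalized to take integer values on the integral lattice.

**Averaging.** Choose $r>0$ such that $f_\varphi$ has no zeros with $0<|\operatorname{Im}|<r$. Choose a real vector $\eta$ with $0<|\omega(\eta)|<r$ for all weights in (12). Put $z=z_0+i\eta$ and average (12) over $z_0$ in the compact torus $Z/T$.

Expand each summand in the nilpotent class $\xi$. Every term involving $\xi$ is a derivative in $z_0$ of a smooth periodic function, so its average is zero. We may therefore set $\xi=0$.

By Cauchy's theorem, the remaining average depends, up to sign, only on $(A,Y)$ and the signs of the numbers $\omega(\eta)$. Each pair $(A,Y)$ contributes at most one summand. So this specialization of $\varphi(M)$ takes finitely many values.

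Finally, finitely many such specializations determine a weighted homogeneous polynomial in $\delta,\varepsilon$ of bounded degree. ∎

**Proof of Theorem D.** We use Totaro's reduction [T, §§3–4]. Every simply connected biquotient can be written as $G/\!/H$, where $G$ is compact and simply connected and $H$ is a connected closed subgroup of $\hat G=(G\times G)/Z(G)$ acting freely on $G$. Moreover, $G$ can be taken from a finite list depending only on the rational homotopy groups of the biquotient. Biquotients are rationally elliptic, so in a given dimension there are finitely many possibilities for those groups. Hence finitely many $G$ suffice.

Write $H=H'T$, with $H'$ the commutator subgroup and $T$ the identity component of the centre. The compact group $\hat G$ has finitely many conjugacy classes of connected semisimple subgroups. So we may fix $G$ and $H'$.

After a further conjugation, $T$ lies in a fixed maximal torus $\tilde Z$ of the centralizer of $H'$. The torus $Z=\tilde Z/(\tilde Z\cap H')$ acts on $X=G/\!/H'$. The image of $T$ in $Z$ acts freely on $X$, with quotient $G/\!/H$. Proposition 6 now gives the finiteness statement.

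Thus condition 3 of the theorem implies condition 1. Condition 1 trivially implies condition 2, and condition 2 implies condition 3 by Theorem A. ∎
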